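\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The first direct image]{An elementary proof of the vanishing of the
first direct image of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the theorem of Ishii and Yoshida that
$R^1\varphi_*\oo_X=0$ for a proper birational morphism $\varphi$ from a normal
scheme $X$ to a Noetherian $S_3$ scheme which is pseudo-rational in
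codimension two. The binomial theorem and the connectedness of the closed fiber
replace the depth theory of Rees algebras. The hypothesis that the base is
locally quasi-unmixed turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Consider a projective birational morphism $\varphi:X\to Y$ onto a regular
scheme. When $X$ is regular too, the sheaves $R^i\varphi_*\oo_X$ $(i>0)$ are
zero. This is due to Hironaka \cite{hir} for varieties in characteristic $0$,
and to Chatzistamatiou and R\"ulling \cite{cr} for excellent schemes.
When $X$ is only normal, $R^2\varphi_*\oo_X$ can be non-zero by an example of
Cutkosky \cite{cut}, and an example of Ma \cite[Example 3.2]{iy} shows that this
happens even for normal Cohen-Macaulay $X$.

The first direct image behaves better. Lodh \cite{lodh} and Ishii and Yoshida
\cite{iy} proved that it vanishes for normal $X$, and they allow $Y$ to be
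singular. The relevant singularities are those of Lipman \cite[p.~156]{lip78}.

\begin{defn}\label{pr}
A two-dimensional Noetherian normal local ring $R$ is {\it pseudo-rational} if,
for every proper birational morphism $W\to\spec R$ with $W$ integral, there is a
proper birational morphism $W'\to W$ with $W'$ normal and $H^1(W',\oo_{W'})=0$.
(By Chow's lemma, it is the same to ask this only for projective $W$.)
A Noetherian scheme is {\it pseudo-rational in codimension two} if its local
rings of dimension at most two are normal and those of dimension two are
pseudo-rational.
\end{defn}

The other conventions in use are covered in Remark \ref{conv}.
Our aim is a short proof of the following statement.

\begin{thm}\label{main}
Let $Y$ be a Noetherian scheme which satisfies Serre's condition $S_3$ and is
pseudo-rational in codimension two. Then
$$R^1\varphi_*\oo_X=0$$
for every proper birational morphism $\varphi:X\to Y$ from a normal scheme $X$.
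\end{thm}

This is \cite[Theorem 1.3]{iy} without the assumption, made there, that $Y$ is
locally quasi-unmixed. In particular we recover \cite[Corollary 1.4]{iy}:

\begin{cor}\label{reg}
A proper birational morphism $\varphi:X\to Y$ from a normal scheme to a regular
scheme satisfies $R^1\varphi_*\oo_X=0$.
\end{cor}

As in \cite{iy}, a localization reduces the theorem to the vanishing
\begin{equation}\label{key}
H^1_E(X,\oo_X)=0,
\end{equation}
where $Y$ is local and $E$ is the closed fiber. All the difficulty is in
(\ref{key}). Ishii and Yoshida obtain it by passing to the blow-up of an ideal
and combining four results: the normality of high powers of the ideal
\cite{HM99}, a depth bound for their associated graded rings \cite{hh,HM99},
a comparison of this depth with that of the Rees algebra \cite{HM94}, and the
Sancho de Salas sequence.

We use none of these, and work on $X$ itself. A class in $H^1_E(X,\oo_X)$ is a
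system of principal parts $f_i$ with poles only in $E$. Take any non-zero
function $a$ on $Y$ vanishing at the closed point. If there is a pole, then for
suitable $p,q>0$ the functions $a^pf_i^q$ glue to a regular function on the
reduced zero locus of $a$. This function is zero at one point of $E$ and
non-zero at another, which is impossible since $E$ is proper and connected.

\begin{rem}
In dimension two, (\ref{key}) goes back to Lipman \cite[\S 2]{lip78}. For
normalized blow-ups there is an algebraic counterpart due to Itoh
\cite[Theorem 2]{itoh}; see \cite[\S 2]{km} for its geometric translation.
The closest earlier argument known to us is the one for surfaces in \cite{art}
and \cite{stacks}. There, a class which dies off $E$ produces, on a further
normal modification, an exceptional Cartier divisor with trivial conormal sheaf,
and this is excluded by a negativity lemma. Our choice of $p/q$ as a largest
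ratio of multiplicities is the familiar device from proofs of such lemmas; for a
recent use see the proof of \cite[Theorem 3.2]{bkr}. What appears to be new is
the gluing of the functions $a^pf_i^q$. It works in every dimension, and needs no
further modification, ample divisor or intersection number.

According to \cite[Remark 1.5]{iy}, the version of the theorem in
\cite[Theorem 1]{lodh} assumes that $Y$ is quasi-excellent. We know that paper
only at second hand, and have not compared its proof with ours.
\end{rem}

Section 2 establishes (\ref{key}), and Section 3 deduces the theorem and the
corollary.

\section{Vanishing of $H^1_E$}

\noindent
We write $v_D$ for the order along a prime divisor $D$ of a Noetherian normal
integral scheme. Two standard facts will be used.
\begin{enumerate}
\item[(A)] A rational function $f$ on such a scheme is regular on an open set
$U$ if $v_D(f)\geq0$ for every prime divisor $D$ meeting $U$
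(\cite[Theorem 11.5]{mats}).
\item[(B)] A proper morphism $\varphi:X\to Y$ of Noetherian schemes with
$\varphi_*\oo_X=\oo_Y$ has non-empty connected fibers (Zariski's connectedness
theorem, \cite[4.3.2]{ega}).
\end{enumerate}
The equality $\varphi_*\oo_X=\oo_Y$ holds for a proper birational morphism of
integral schemes with $Y$ normal, because $\varphi_*\oo_X$ is then a finite
$\oo_Y$-algebra inside the function field.

\begin{lem}\label{local}
Let $(R,\m)$ be a Noetherian normal local ring with $\dim R\geq2$, let
$\varphi:X\to\spec R$ be proper and birational with $X$ normal, and put
$E:=\varphi^{-1}(\m)$. Then $H^1_E(X,\oo_X)=0$.
\end{lem}

\begin{proof}
The constant sheaf $\KK$ of rational functions on the integral scheme $X$ is
flasque, so $H^1_E(X,\oo_X)$ is a quotient of $H^0_E(X,\KK/\oo_X)$. An element of
the latter group is given by a finite open covering $X=\bigcup U_i$ and rational
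functions $f_i$ such that
$$f_i-f_j\ \mbox{ is regular on } U_i\cap U_j,\qquad
f_i\ \mbox{ is regular on } U_i\setminus E.$$
It suffices to show that each $f_i$ is regular on $U_i$. Suppose that this
fails. Fix $0\neq a\in\m$ and let $Z\subset X$ be the zero locus of $a$. We give
the closed sets $E\subset Z$ their reduced structures.

\smallskip\noindent
{\it Step 1: clearing the poles.}
Consider the pairs $(i,D)$, where $D$ is a prime divisor meeting $U_i$ and
$v_D(f_i)<0$. They are finite in number, and by (A) there is at least one. For
each of them $D\subset E$, hence $v_D(a)>0$. Write
$$\max_{(i,D)}\ \frac{-v_D(f_i)}{v_D(a)}=\frac pq$$
with positive integers $p,q$, and put
$$g_i:=a^pf_i^q.$$
By (A) and the choice of $p/q$, the function $g_i$ is regular on $U_i$. If the
maximum is attained at $(i_0,D_0)$, then $v_{D_0}(g_{i_0})=0$. Thus $g_{i_0}$ does
not vanish at the generic point of $D_0$, which is a point of $E$.

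\smallskip\noindent
{\it Step 2: gluing on $Z$.}
For $0\leq k<q$ we have
$$(a^pf_j^k)^q=a^{p(q-k)}g_j^k.$$
The right hand side is regular on $U_j$ and vanishes on $Z\cap U_j$. Hence
$a^pf_j^k$ is regular on $U_j$ by (A), and it also vanishes on $Z\cap U_j$.
By the binomial theorem,
$$g_i-g_j=\sum_{k=0}^{q-1}\binom qk\,(f_i-f_j)^{q-k}\,a^pf_j^k,$$
so $g_i-g_j$ vanishes on $Z\cap U_i\cap U_j$. As $Z$ is reduced, the
restrictions of the $g_i$ glue to a function $g\in H^0(Z,\oo_Z)$.

\smallskip\noindent
{\it Step 3: the contradiction.}
The scheme $E$ is reduced, proper over $R/\m$, and connected by (B). Therefore
$H^0(E,\oo_E)$ is a field. By Step 1 its element $g|_E$ is non-zero, so $g$ has
no zero on $E$. Since $\varphi$ is a closed map and $R$ is local, every non-empty
closed subset of $X$ meets $E$. Hence $g$ has no zero on $Z$.

However, $g$ vanishes at every point of $Z\setminus E$, because there $f_i$ is
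regular and $a$ vanishes. Such a point exists: $\varphi$ is surjective, and $a$
lies in a prime ideal other than $\m$ by Krull's principal ideal theorem and
$\dim R\geq 2$. This is a contradiction.
\end{proof}

\section{Vanishing of $R^1$}

\noindent
What remains is the reduction to Lemma \ref{local}, for which we follow
\cite[\S 2]{iy}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R^1\varphi_*\oo_X\neq0$. Among the points where its stalk is
non-zero, choose $y$ such that $R:=\oo_{Y,y}$ has the least dimension, and let
$\m$ be the maximal ideal of $R$. After the flat base change $\spec R\to Y$, we
have $Y=\spec R$ and
$$H^1(X,\oo_X)\neq0,\qquad R^1\varphi_*\oo_X|_U=0,
\quad\mbox{where } U:=Y\setminus\{\m\}.$$
The ring $R$ is regular in codimension one and satisfies $S_2$, so it is normal
by Serre's criterion \cite[Theorem 23.8]{mats}. In particular
$\varphi_*\oo_X=\oo_Y$. Moreover $\dim R\geq2$, since $\varphi$ would be an
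isomorphism if $R$ were a field or a discrete valuation ring.

Put $E:=\varphi^{-1}(\m)$. As $R^1\varphi_*\oo_X|_U=0$, the Leray spectral
sequence of $X\setminus E\to U$ gives the first of the isomorphisms
$$H^1(X\setminus E,\oo_X)\simeq H^1(U,\oo_U)\simeq H^2_\m(R),$$
and the second holds because $Y$ is affine. By Lemma \ref{local}, the long exact
sequence of cohomology with supports in $E$ now gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow H^1(X,\oo_X)\longrightarrow H^2_\m(R)
\stackrel{\delta}{\longrightarrow}H^2_E(X,\oo_X),
\end{equation}
where $\delta$ is the natural map.

If $\dim R\geq3$, then $\depth R\geq3$ by $S_3$. Hence $H^2_\m(R)=0$, and
(\ref{seq}) yields $H^1(X,\oo_X)=0$.

If $\dim R=2$, Definition \ref{pr} provides a proper birational morphism
$\psi:X'\to X$ with $X'$ normal and $H^1(X',\oo_{X'})=0$. Since $X$ is normal,
$\psi_*\oo_{X'}=\oo_X$, and the Leray spectral sequence embeds $H^1(X,\oo_X)$ in
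$H^1(X',\oo_{X'})=0$.

In both cases we have contradicted $H^1(X,\oo_X)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}]
The assertion is local on $Y$. Regular local rings are normal and
Cohen-Macaulay, and those of dimension two are pseudo-rational
(\cite[\S 4]{lt}). So Theorem \ref{main} applies.
\end{proof}

\begin{rem}\label{conv}
Theorem \ref{main} does not depend on the conventions of Definition \ref{pr}.

(1) The definition of pseudo-rationality by Lipman and Teissier \cite[\S 2]{lt}
requires, among other things, that $R$ be normal and that the natural map
$H^d_\m(R)\to H^d_E(X,\oo_X)$, $d=\dim R$, be injective for every normal $X$
proper and birational over $R$. With this definition, the case $\dim R=2$ is
immediate from (\ref{seq}).

(2) One may impose a condition only on the local rings of dimension exactly two,
as in \cite{ajit}. Those of smaller dimension served only to show that the ring
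$R$ in the proof is normal. If $\dim R\leq1$, this is not needed: $\varphi$ has
finite fibers by the dimension inequality \cite[Theorem 15.5]{mats}, so it is
finite and $H^1(X,\oo_X)=0$.

If $\dim R\geq2$, normality is automatic. Indeed, let $\p$ be maximal among the
primes of $R$ of height at most one, and choose a prime $\q\supset\p$ with
$\height(\q/\p)=1$. Then $\height\q\geq2$. The prime $\p R_\q$ is associated
either to $R_\q$, or to $R_\q/(b)$ for a non-zero-divisor $b\in\p R_\q$. The depth
of a finite module is at most the coheight of any associated prime
(\cite[Theorem 17.2]{mats}), so $\depth R_\q\leq2$. Now $S_3$ forces
$\height\q=2$. Hence $R_\q$ is normal, and so is $R_\p$. Thus $R$ is regular in
codimension one, and Serre's criterion applies as before.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ajit} R. Ajit, {\it On a Grauert-Riemenschneider vanishing theorem in
dimension 3}, arXiv:2511.04906.

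\bibitem{art} M. Artin, {\it Lipman's proof of resolution of singularities for
surfaces}, in: Arithmetic Geometry, Springer, 1986, 267--287.

\bibitem{bkr} J. Baudin, T. Kawakami and L. R\"osler, {\it On
Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type},
arXiv:2506.21381.

\bibitem{cr} A. Chatzistamatiou and K. R\"ulling, {\it Vanishing of the higher
direct images of the structure sheaf}, Compos. Math. {\bf 151} (2015),
2131--2144.

\bibitem{cut} S. D. Cutkosky, {\it A new characterization of rational surface
singularities}, Invent. Math. {\bf 102} (1990), 157--177.

\bibitem{ega} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).

\bibitem{hir} H. Hironaka, {\it Resolution of singularities of an algebraic
variety over a field of characteristic zero I}, Ann. of Math. {\bf 79} (1964),
109--203.

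\bibitem{hh} S. Huckaba and C. Huneke, {\it Normal ideals in regular rings},
J. Reine Angew. Math. {\bf 510} (1999), 63--82.

\bibitem{HM94} S. Huckaba and T. Marley, {\it Depth formulas for certain graded
rings associated to an ideal}, Nagoya Math. J. {\bf 133} (1994), 57--69.

\bibitem{HM99} S. Huckaba and T. Marley, {\it On associated graded rings of
normal ideals}, J. Algebra {\bf 222} (1999), 146--163.

\bibitem{iy} S. Ishii and K. Yoshida, {\it On vanishing of higher direct images
of the structure sheaf}, arXiv:2410.15282.

\bibitem{itoh} S. Itoh, {\it Integral closures of ideals generated by regular
sequences}, J. Algebra {\bf 117} (1988), 390--401.

\bibitem{km} M. Kummini and S. K. Masuti, {\it On conjectures of Itoh and of
Lipman on the cohomology of normalized blow-ups}, arXiv:1507.03343.

\bibitem{lip78} J. Lipman, {\it Desingularization of two-dimensional schemes},
Ann. of Math. {\bf 107} (1978), 151--207.

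\bibitem{lt} J. Lipman and B. Teissier, {\it Pseudo-rational local rings and a
theorem of Brian\c{c}on-Skoda about integral closures of ideals}, Michigan
Math. J. {\bf 28} (1981), 97--116.

\bibitem{lodh} R. Lodh, {\it Birational invariance of $H^1(\oo)$}, cited after
\cite{iy}.

\bibitem{mats} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University
Press, 1986.

\bibitem{stacks} The Stacks Project Authors, {\it The Stacks Project}, Chapter
``Resolution of Surfaces'', Section ``Vanishing''.

\end{thebibliography}

\end{document}
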